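\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Tropical mirror symmetry on the big phase space]{Descendent Tropical Mirror Symmetry\\ on the Full Big Phase Space}
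\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a tropical Landau--Ginzburg potential to every smooth projective toric variety and every collection of equivariant descendent insertions. Its periods compute the $J$-function on the whole big phase space, up to an invertible mirror map. This map is the identity if and only if the variety is a product of projective spaces. For such products, every genus zero equivariant descendent Gromov--Witten invariant is an explicit weighted count of tropical curves.
\end{abstract}
\maketitle

\section{Introduction}

Gross \cite{G1,G2} deformed the mirror potential of $\PP^2$ by counting tropical disks through general points. The parameters of his deformation are flat coordinates, so its periods give the $J$-function with no change of variables. Overholser \cite{O} allowed vertices of higher valence at the points. His periods compute the invariants
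\[
\langle \psi^\nu T_i,\,T_0^m,\,T_1^l,\,\psi^{r_1}T_2,\dots,\psi^{r_k}T_2\rangle_{0,d},
\]
where $T_i$ generates $H^{2i}(\PP^2)$. Apart from one distinguished insertion, the $\psi$ classes here are coupled only to points. He raised the problems of treating descendents of the other classes and of passing to $\PP^n$.

Several parts of this picture have since been generalized. Mandel and Ruddat \cite{MR1} proved a descendent correspondence theorem in all dimensions, extending work of Markwig and Rau \cite{MaR}. It concerns \emph{logarithmic} invariants, which differ from the ordinary ones even on $\PP^2$ once $\psi$ classes are coupled to lines. Blomme and Markwig \cite{BM} computed some invariants of that kind. Hong, Lin and Zhao \cite{HLZ} treated point insertions on toric Fano surfaces and expressed the period over the compact torus by logarithmic invariants. Chan and Ma \cite{CM} recovered Gross's potential from a Maurer--Cartan equation, and Losev and Lysov \cite{LL} developed a mirror formalism for tropical invariants in any dimension. Non-tropical mirrors for the big equivariant quantum cohomology of all toric manifolds are also known \cite{CCIT,I2}, but they involve a non-trivial mirror map.

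We solve both of Overholser's problems, in equivariant cohomology, and determine exactly which toric varieties admit the resulting theorem without a mirror map.

\subsection{Results}
Let $X$ be a smooth projective toric variety with equivariant cohomology $H$. The big phase space is $H[\psi]$. The $J$-function $\JJ(\bt)$ on this space, recalled in \eqref{eq:J}, has all genus zero descendent invariants of $X$ as its coefficients. Take $\bt_1,\dots,\bt_k\in H[\psi]$, variables $u_j$ with $u_j^2=0$, and a general arrangement of points $A=(Q,P_1,\dots,P_k)$. From a finite count of tropical disks ending at $Q$ we define a potential $W(A)$ and a volume form $f(A)\Omega$.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item The period $\hbar\int f(A)e^{W(A)/\hbar}\Omega$ is independent of $A$. It is the value at $\bt=\sum u_j\bt_j$ of a formal series $\TT_{trop}(\bt)$ on $H[\psi]$.
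\item We have $\TT_{trop}=\JJ\circ\Phi$, where the mirror map $\Phi$ is the identity modulo the Novikov variables. In particular $\Phi$ is invertible, and the disk counts determine all genus zero equivariant descendent invariants of $X$.
\item The equality $\TT_{trop}=\JJ$ holds if and only if $X$ is a product of projective spaces. The same is true in the non-equivariant limit.
\item If $X$ is a product of projective spaces, then for arbitrary $\bt_0,\dots,\bt_k\in H[\psi]$
\[
\langle \bt_0,\dots,\bt_k\rangle_{0,d}=\sum_{\cC}\Mult(\cC),
\]
where $\cC$ runs over the rigid tropical curves of degree $d$ for $A$, and $\Mult$ is given by Definition \ref{def:mult}.
\end{enumerate}
\end{theorem}

The restriction in (3) does not come from our choice of weights. Proposition \ref{prop:nogo} shows that, for any other $X$, no assignment of weights to tropical disks gives the equivariant $J$-function exactly.

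\subsection{Overview}
Section \ref{sec:prelim} fixes notation. In Sections \ref{sec:trop} and \ref{sec:mult} we define disks, curves and their multiplicities. Each marking is constrained to a cone of its own translate of the fan, and receives a hypergeometric weight. The potential and its periods are defined in Section \ref{sec:B}.

Section \ref{sec:int} contains the main arguments. We collect all disks, for all arrangements at once, into one polyhedral current, and show that it is closed for a twisted differential. This gives invariance of the periods. We then evaluate the periods at each torus fixed point by moving $Q$ far into the corresponding cone. In Section \ref{sec:mirror} we compare the result with Gromov--Witten theory.

\subsection{Remarks}
The toric mirror theorem \cite{CCIT} is an input to our proof. It places the periods of any deformed potential on Givental's cone. Our task is to construct a tropical potential with invariant periods and to find \emph{which} point of the cone they give.

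We use several ideas from elsewhere. Moving $Q$ to infinity is Gross's method, and our weights extend his harmonic-number multiplicities. The computation of lattice multiplicities by polyvector fields is due to Mandel and Ruddat \cite{MR2}. Sums over trees in a Batalin--Vilkovisky algebra appear in \cite{BK,LS,CoL}, and in tropical form in \cite{CM,LL}. The way we truncate the weights at a marking is modelled on the relation between descendents and ancestors \cite{KM}. Chan and Leung \cite{CL} already singled out products of projective spaces in their tropical description of small quantum cohomology.

All periods below are formal series, and we make no claim about convergence. When $X$ is not a product of projective spaces we obtain $\Phi^{-1}$ by iteration, not in closed form.

\section{Preliminary definitions}\label{sec:prelim}

Let $M=\ZZ^n$ and $N=\Hom(M,\ZZ)$. Let $\Sigma$ be the fan of $X$ in $M_\RR$, with primitive ray generators $\bm_1,\dots,\bm_r$. We identify a cone with the set of indices of its rays. Put $T_\Sigma=\ZZ^r$, with basis $e_i$, and $T_\Sigma^+=\ZZ_{\ge0}^r$. Define $p:T_\Sigma\to M$ by $p(e_i)=\bm_i$. Its kernel $K_\Sigma$ is $H_2(X,\ZZ)$. If $d\in K_\Sigma$ and $\{i:d_i<0\}$ is a cone, then $d$ lies in the Mori cone \cite[Lemma 1.4]{Cas}. Series in the Novikov variables $q^d$ are supported on the Mori cone. For $w\in T_\Sigma^+$ write $x^w=\prod x_i^{w_i}$, and set
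\[
W_0=\sum_{i=1}^r x_i,\qquad W_\sigma=\sum_{i\notin\sigma}x_i\quad\text{for a maximal cone }\sigma.
\]

Let $R=\operatorname{Sym}N_\CC$ and $H$ be the equivariant cohomology rings of a point and of $X$ for the torus $M\otimes\CC^\times$. The classes $D_i\in H$ of the toric divisors satisfy $\sum_i\langle\chi,\bm_i\rangle D_i=\chi$ for $\chi\in N$. The product $D_I=\prod_{i\in I}D_i$ vanishes unless $I$ is a cone. A class $\phi\in H$ is determined by its restrictions $\phi|_\sigma$ to the fixed points, which are indexed by maximal cones. We have $D_i|_\sigma=0$ for $i\notin\sigma$. The remaining $D_i|_\sigma$ are the tangent weights, and they form a basis of $N$. All our constructions are defined over $R$, so they have non-equivariant limits.

Functions of $\hbar$ are expanded at $\hbar=\infty$. We write $[\ ]_+$ for the polynomial part and $\Res$ for the coefficient of $\hbar^{-1}$. \emph{Outside of correlators, $\psi$ means $-\hbar$.} With dual bases $\phi_\alpha,\phi^\alpha$ of $H$ over $R$, define
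\begin{equation}\label{eq:J}
\JJ(\bt)=\hbar+\bt+\sum_{k,d,\alpha}\frac{q^d}{k!}
\Big\langle\underbrace{\bt,\dots,\bt}_{k},\frac{\phi_\alpha}{\hbar-\psi}\Big\rangle_{0,d}\phi^\alpha ,
\end{equation}
where unstable correlators are zero. A \emph{value} of $\JJ$ is a series $\JJ(\mathbf s)$, where $\mathbf s$ is a series in $q$ and auxiliary formal variables, with coefficients in $H[\psi]$ and no constant term. A value is determined by its polynomial part $\hbar+\mathbf s$.

Givental \cite[Theorem 1]{Giv} proved that the values form a cone $\mathcal L$ whose tangent space $T$ at a point $\mathbf f$ satisfies $\hbar T\subset T$ and $\mathbf f\in\hbar T\subset\mathcal L$. His proof uses only the string, dilaton and topological recursion relations, so it applies equivariantly. We use it in the following form.

\begin{theorem}[Givental]\label{thm:ruling}
Let $\mathbf f(y_1,\dots,y_s)$ be a formal family of values of $\JJ$, and let $c_1,\dots,c_s$ be polynomials in $\hbar$ with nilpotent coefficients. Then $\mathbf f+\sum_l c_l\,\hbar\,\partial\mathbf f/\partial y_l$ is a value of $\JJ$.
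\end{theorem}

For a point, and $a=\sum a_\nu\psi^\nu$, formula \eqref{eq:J} reads
\begin{equation}\label{eq:Jpt}
\JJ_{\pt}(a)=\hbar+a+\sum_{m\ge2}\frac1{m!}\sum_{\nu_0+\dots+\nu_m=m-2}
\binom{m-2}{\nu_0,\dots,\nu_m}\frac{a_{\nu_1}\cdots a_{\nu_m}}{\hbar^{\nu_0+1}} .
\end{equation}

\begin{lemma}\label{lem:pt}
Suppose the $a_\nu$ lie in a nilpotent ideal $\mathfrak a$ of a commutative $\CC$-algebra. Define $\tau\in\mathfrak a$ and $f$ by
\begin{equation}\label{eq:tauf}
\tau=\sum_\nu a_\nu\frac{\tau^\nu}{\nu!},\qquad \hbar f=\big[e^{-\tau/\hbar}(\hbar+a)\big]_+ .
\end{equation}
Then $f\in1+\mathfrak a[\hbar]$ and $\JJ_{\pt}(a)=\hbar fe^{\tau/\hbar}$.
\end{lemma}

\begin{proof}
Iteration gives a unique solution $\tau$. Its equation says that the polynomial defining $\hbar f$ has no constant term. Theorem \ref{thm:ruling}, applied to $\JJ_{\pt}(y)=\hbar e^{y/\hbar}$ with $c_1=f-1$, shows that $\hbar fe^{\tau/\hbar}$ is a value of $\JJ_{\pt}$. It differs from $\hbar+a$ by $e^{\tau/\hbar}O(\hbar^{-1})=O(\hbar^{-1})$.
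\end{proof}

\section{Tropical objects}\label{sec:trop}

An \emph{arrangement} is a tuple $A=(Q,P_1,\dots,P_k)$ of points of $M_\RR$. We put $P_0=Q$. For a finite set $J$ of labels, $\delta:M_\RR\to M_\RR^J$ denotes the diagonal.

\subsection{Trees}
\begin{definition}
A \emph{marked tree} is a finite tree whose edges are directed towards a chosen \emph{last vertex}. Each vertex $V$ carries
\begin{itemize}
\item a set $I_V$ of labels, with a cone $\sigma_j\in\Sigma$ for each $j\in I_V$;
\item a vector $w_V\in T_\Sigma^+$, standing for $(w_V)_i$ unbounded ends in direction $\bm_i$.
\end{itemize}
The sets $I_V$ are disjoint, and $I_V\neq\varnothing$ if $V$ has no incoming edge.
\end{definition}

We reserve the word \emph{edge} for bounded edges. Let $J(V)$ be the union of the sets $I_{V'}$, and $w(V)$ the sum of the vectors $w_{V'}$, over $V$ and all vertices $V'$ preceding it. Put $\bu_V=-p(w(V))$.

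A \emph{realization} for $A$ is a map $h$ from the tree to $M_\RR$ such that $h(V)\in P_j+\sigma_j$ for $j\in I_V$, and the edge leaving $V$ is a segment from $h(V)$ to a point of $h(V)+\RR_{\ge0}\bu_V$. The choice of $\bu_V$ is the balancing condition. Define cones in $M_\RR^{J(V)}$ recursively by
\[
C(V)=\prod_{j\in I_V}\sigma_j\times\prod_{V'\to V}C^+(V'),\qquad
C^+(V)=C(V)+\RR_{\ge0}\,\delta\bu_V .
\]
By induction, the part of the tree up to $V$ has a realization with $h(V)=y$ exactly when $(y-P_j)_{j\in J(V)}\in C(V)$.

\subsection{Disks}
A \emph{disk} $\cD$ is a marked tree with labels in $\{1,\dots,k\}$, together with one more edge leaving the last vertex $V$. The far endpoint of this edge is not counted as a vertex. We write $J(\cD)=J(V)$, $w(\cD)=w(V)$ and $C(\cD)=C^+(V)$. The disk is \emph{semirigid} if $C(\cD)$ has full dimension. It is a disk \emph{for $A$} if it has a realization ending at $Q$, that is, if $(Q-P_j)_j\in C(\cD)$.

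\subsection{Curves}
A \emph{curve} $\cC$ of degree $d\in K_\Sigma$ is a marked tree whose last vertex $V_0$ satisfies $0\in I_{V_0}$, $J(V_0)=\{0,\dots,k\}$ and $w(V_0)=d$. It is \emph{rigid} if $\spn C(V_0)$ is complementary to $\delta M_\RR$. It is a curve \emph{for $A$} if it has a realization for $A$.

\section{Multiplicity}\label{sec:mult}

Fix an insertion $\bt_j\in H[\psi]$ for each label $j$. Put
\begin{equation}\label{eq:theta}
E_i=\sum_{a\ge0}\frac{x_i^a}{\prod_{c=1}^a(D_i+c\psi)},\qquad
\theta_{j,\sigma}=\int_X\bt_j\,D_\sigma\prod_{i\notin\sigma}E_i=\sum_{\nu\in\ZZ}\theta_{j,\sigma,\nu}\,\psi^\nu .
\end{equation}
Each $\theta_{j,\sigma,\nu}$ is a polynomial over $R$ in the $x_i$ with $i\notin\sigma$, and it vanishes for large $\nu$. At $x=0$, the function $\sigma\mapsto\theta_{j,\sigma}$ is the equivariant form of the Minkowski weight of $\bt_j$ \cite{FSt}. For a maximal cone,
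\begin{equation}\label{eq:thetamax}
\theta_{j,\sigma}=\bt_j|_\sigma\,e^{-W_\sigma/\hbar}.
\end{equation}

For a rational cone $C\subset M_\RR^J$, let $L_C=M^J/(M^J\cap\spn C)$. For $\bu\in M$, let $\ind(\bu,C)$ be the divisibility of the image of $\delta\bu$ in $L_C$, taken to be $0$ if that image is zero. If $C$ has codimension $n$, let $\ind(C)=|\det(\delta:M\to L_C)|$.

\begin{definition}\label{def:mult}
Let $n_V$ be the number of labels and edges at a vertex $V$, not counting unbounded ends. The weight $\mu(V)\in R$ is the coefficient of $x^{w_V}$ in the following polynomial.
\begin{enumerate}
\item[(a)] If $n_V\ge3$, take
\[
\sum\binom{n_V-3}{(\nu_j)_{j\in I_V}}\prod_{j\in I_V}\theta_{j,\sigma_j,\nu_j},
\]
summed over all $\nu_j\ge0$ with $\sum\nu_j=n_V-3$. For $I_V=\varnothing$ this is $1$ if $n_V=3$ and $0$ otherwise.
\item[(b)] If $V$ has one label $j$ and one edge, take $\theta_{j,\sigma_j,-1}$.
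\item[(c)] If $V$ has no label and two edges, take $W_0$.
\item[(d)] The remaining cases are curves with one vertex and $k\le1$. Take $\theta_{0,\sigma_0,-2}$ if $k=0$, and $\sum_{\nu\ge0}(-1)^\nu\theta_{1,\sigma_1,\nu}\,\theta_{0,\sigma_0,-\nu-1}$ if $k=1$.
\end{enumerate}
For a disk $\cD$ and a rigid curve $\cC$, set
\begin{align*}
\Mult(\cD)&=\prod_V\mu(V)\ind(\bu_V,C(V)),\\
\Mult(\cC)&=\mu(V_0)\ind(C(V_0))\prod_{V\ne V_0}\mu(V)\ind(\bu_V,C(V)).
\end{align*}
\end{definition}

From now on we consider only disks and curves of non-zero multiplicity. There are finitely many. Indeed, the number of vertices not of type (c) is bounded in terms of $k$, each vertex of type (c) lowers the codimension of the cone by one, and each $w_V$ is an exponent of one of finitely many polynomials. Thus only finitely many polyhedral conditions on $A$ will occur. We call $A$ \emph{general} if it lies on the boundary of none of the sets they define.

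\begin{example}\label{ex:old}
Work non-equivariantly and let $\bt_j=\psi^a\pt$. Then $\theta_{j,\sigma}=0$ unless $\sigma=\{0\}$, and $\theta_{j,\{0\}}=\psi^ae^{W_0/\psi}$. A vertex of a disk with $I_V=\{j\}$ therefore lies at $P_j$, has $a+1$ incoming edges and ends in total, and has weight $1/\prod_i(w_V)_i!$. These are the valence conditions and symmetry factors of \cite{O}.

On $\PP^2$, the coefficient of $x^w$ in $E_1E_2E_3$ is
\[
\frac{\psi^{-\sum w_i}}{\prod w_i!}\Big(1-s_1\frac{T_1}{\psi}+\frac{s_1^2+s_2}{2}\,\frac{T_2}{\psi^2}\Big),
\qquad s_l=\sum_i\sum_{c=1}^{w_i}c^{-l}.
\]
The three coefficients are Gross's multiplicities $\Mult^0_x,\Mult^1_x,\Mult^2_x$. In \cite{G1,O} they occur at the distinguished marking only. Here they may occur at every marking.
\end{example}

\section{Tropical B-model}\label{sec:B}

\subsection{The potential}
We work over $R[u_1,\dots,u_k]/(u_1^2,\dots,u_k^2)$ and write $u_J=\prod_{j\in J}u_j$.

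\begin{definition}
Let $A$ be general, and let $\sigma(j)$ be the maximal cone containing $Q-P_j$. Put
\[
a(A)=\sum_{\cD}\Mult(\cD)\,u_{J(\cD)}\,x^{w(\cD)}+\sum_{j=1}^ku_j\,[\theta_{j,\sigma(j)}]_+,
\]
where $\cD$ runs over the semirigid disks for $A$. Let $\tau(A)$ and $f(A)$ be obtained from $a(A)$ by \eqref{eq:tauf}. The \emph{descendent potential} is $W(A)=W_0+\tau(A)$.
\end{definition}

The second sum accounts for markings at the endpoint $Q$. It vanishes in the non-equivariant limit if the $\bt_j$ have no component in $H^0(X)[\psi]$. In that case $f(A)=1$, and $W(A)$ is $W_0$ plus the sum over disks, as in \cite{G1,O}.

\subsection{Periods}
Put
\[
g_a(D)=\prod_{c=1}^a(D+c\hbar)^{-1}\quad(a\ge0),\qquad
g_a(D)=\prod_{c=0}^{-a-1}(D-c\hbar)\quad(a<0),
\]
so that $g_{a-1}(D)=(D+a\hbar)g_a(D)$ for all $a\in\ZZ$. Define
\begin{equation}\label{eq:Pi}
\Pi(x^w)=\sum_{d\in K_\Sigma}q^d\prod_{i=1}^rg_{d_i-w_i}(D_i),\qquad w\in T_\Sigma^+,
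\end{equation}
and extend linearly over $R$, $\hbar^{\pm1}$ and the $u_j$. A term vanishes unless $\{i:d_i<w_i\}$ is a cone, so only classes in the Mori cone occur. We \emph{define}
\[
\int fe^{W/\hbar}\Omega=\Pi\big(fe^{(W-W_0)/\hbar}\big).
\]

To explain the notation, recall that $\Pi(1)$ is Givental's $I$-function. For Fano $X$, its non-equivariant components are, up to the usual prefactors, oscillatory integrals of $e^{W_0/\hbar}\Omega$ on the mirror torus \cite{I1}. Rescaling the $x_i$ and differentiating gives \eqref{eq:Pi} for the integrals of $x^we^{W_0/\hbar}\Omega$. For $\PP^2$ this is \cite[Lemma 5.43]{G2}, the formula by which the integrals in \cite{O} are evaluated.

The recurrence for $g_a$ shows that multiplying $x^w$ by $D_i-x_i-\hbar w_i$ multiplies the $q^d$ term of \eqref{eq:Pi} by $-d_i\hbar$. Since $\sum d_i\bm_i=0$, we obtain the rule for integration by parts:
\begin{equation}\label{eq:parts}
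\Pi\Big(\sum_i\langle\chi,\bm_i\rangle\,(D_i-x_i-\hbar x_i\partial_{x_i})\,x^w\Big)=0\qquad(\chi\in N).
\end{equation}

The next two examples are non-equivariant, with $k=1$.

\begin{example}\label{ex:point}
Let $\bt_1=\pt$. A semirigid disk is a chain starting at $P_1$ which acquires linearly independent ends $\bm_{i_1},\dots,\bm_{i_n}$ one at a time. Its multiplicity is the absolute value of their determinant, and $-C(\cD)$ is generated by their partial sums. As the order varies, these cones subdivide the cone generated by the ends. Hence
\[
a(A)=u_1\sum_I|\det(\bm_i)_{i\in I}|\prod_{i\in I}x_i,
\]
summed over the $n$-element sets $I$ with $P_1-Q\in\sum_{i\in I}\RR_{\ge0}\bm_i$.
\end{example}

\begin{example}\label{ex:line}
On $\PP^2$, take $\bm_1=(1,0)$, $\bm_2=(0,1)$, $\bm_3=(-1,-1)$ and $\bt_1=\psi T_1$. Then $\theta_{1,\{0\},-1}=-W_0$, and $\theta_{1,\sigma,-1}=\frac12(W_0-x_i)^2$ when $\sigma$ is the $i$th ray. If $Q-P_1=(y_1,y_2)$ with $0<y_1<y_2$, there are two semirigid disks, and $a(A)=u_1(x_3^2-x_1x_3)$. We find
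\[
\Pi(x_3^2-x_1x_3)=\psi T_1+q\big(-\hbar^{-1}+2T_1\hbar^{-2}-3T_2\hbar^{-3}\big)+O(q^2).
\]
Theorem \ref{thm:main} gives $\langle\psi T_1,T_2\rangle_{0,1}=-1$, $\langle\psi T_1,\psi T_1\rangle_{0,1}=2$ and $\langle\psi T_1,\psi^2T_0\rangle_{0,1}=-3$.
\end{example}

\section{Integrals}\label{sec:int}

\subsection{Polyhedral currents}
Let $\mathcal P_J$ be the span of the currents of integration over oriented rational polyhedral cones in $M_\RR^J$, graded by codimension. It is stable under the exterior derivative $\dd$. Set
\[
\cA=\bigoplus_J\cA_J,\qquad \cA_J=\mathcal P_J\otimes\textstyle\bigwedge^\bullet N\otimes R[x_1,\dots,x_r],
\]
where $J$ runs over sets of labels. We multiply $\cA_J$ and $\cA_{J'}$ using the external product of currents if $J\cap J'=\varnothing$, and by zero otherwise. No transversality is needed for this. With the Koszul sign rule, $\cA$ is a graded commutative algebra, bigraded by its first two factors. We write $\alpha_J$ for the component of $\alpha$ in $\cA_J$.

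For a linear form $\xi\in N^J$, let $\varepsilon(\xi)=\dd 1_{\{\xi\ge0\}}$ and $\bar\xi=\xi\circ\delta\in N$. For a rational cone $C\subset M_\RR^J$, choose a basis $\xi_1,\dots,\xi_c$ of $C^\perp\cap N^J$ and put
\[
[C]=1_C\prod_{s=1}^c\varepsilon(\xi_s)\,\bar\xi_s\in\cA_J .
\]
Up to a sign depending only on $c$, this is $C$, cooriented by the $\xi_s$, tensored with $\bar\xi_1\wedge\dots\wedge\bar\xi_c$. A change of basis changes both factors by the same sign. So $[C]$ is a well-defined even element, and $[C][C']=[C\times C']$.

For $\bu\in M$, let $\iota_\bu$ be contraction on $\bigwedge^\bullet N$, an odd derivation of $\cA$. Define
\[
\partial=\dd+\sum_iD_i\,\iota_{\bm_i},\qquad
\kappa=\sum_ix_i\,\iota_{\bm_i},\qquad
\Delta=\sum_ix_i\partial_{x_i}\iota_{\bm_i},\qquad
\nabla=\partial-\kappa-\hbar\Delta .
\]
The derivation $\sum D_i\iota_{\bm_i}$ sends $\chi\in\bigwedge^1N$ to $\chi\in R$, so it is defined over $R$. On multiples of $x^w$, the operator $\Delta$ acts as $\iota_{p(w)}$. The operators $\partial,\kappa,\Delta$ square to zero and anticommute, so $\nabla^2=0$.

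We also need a homotopy. For $v\in M_\RR^J$ and $\alpha\in\mathcal P_J$, let $\eta_v\alpha$ be the integral over $s\ge0$ of the translate by $sv$ of the interior product of $\alpha$ with $v$. Suppose $\alpha$ is an oriented cone $C$. If $v\in\spn C$, the interior product vanishes. Otherwise $C+sv$ leaves every compact set as $s\to\infty$, and $\eta_v\alpha$ is the cone $C+\RR_{\ge0}v$ with an orientation. So $\eta_v$ is a linear operator on $\mathcal P_J$. In the second case Cartan's formula gives $\dd\eta_v\alpha+\eta_v\dd\alpha=\alpha$.

Let $\eta$ be the operator on $\cA$ acting as $\eta_{-\delta p(w)}$ on multiples of $x^w$. It anticommutes with all contractions $\iota_\bu$ and with $\Delta$.

\begin{lemma}\label{lem:sweep}
Let $Z=x^w[C]$ and $\bu=-p(w)$. Then
\[
\eta\Delta Z=\ind(\bu,C)\,x^w\,[C+\RR_{\ge0}\delta\bu],\qquad
(\partial\eta+\eta\partial)\Delta Z=\Delta Z .
\]
\end{lemma}

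\begin{proof}
If $\delta\bu\in\spn C$, then $\Delta Z=0$ and the index is zero. Otherwise choose the basis so that $\bar\xi_1(\bu)=\ind(\bu,C)$ and $\bar\xi_s(\bu)=0$ for $s>1$. Then
\[
\Delta Z=-\iota_\bu Z=\ind(\bu,C)\,x^w\,1_C\,\varepsilon(\xi_1)\prod_{s>1}\varepsilon(\xi_s)\bar\xi_s .
\]
Applying $\eta$ replaces $1_C\,\varepsilon(\xi_1)$ by the indicator function of $C+\RR_{\ge0}\delta\bu$, which is the first formula. The second follows from Cartan's formula, because $\partial\eta+\eta\partial=\dd\eta+\eta\dd$.
\end{proof}

\subsection{Wall crossing}
The next lemma is the reason for the weights \eqref{eq:theta}. For a single label, put
\[
\Theta=\sum_{\sigma\in\Sigma}[\sigma]\,D_\sigma\prod_{i\notin\sigma}E_i\in(\cA\otimes_RH)[[\hbar^{-1}]].
\]

\begin{lemma}\label{lem:Theta}
$\nabla\Theta=0$.
\end{lemma}

\begin{proof}
We have $\nabla=\dd+\sum_i(D_i-x_i-\hbar x_i\partial_{x_i})\iota_{\bm_i}$, and $(D_i-x_i-\hbar x_i\partial_{x_i})E_i=D_i$. In a basis of $M$ containing the generators of $\sigma$, one reads off that $\iota_{\bm_i}[\sigma]=0$ for $i\in\sigma$, and that
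\[
\dd[\sigma]=-\sum_{i\in\sigma}\iota_{\bm_i}[\sigma\setminus\{i\}].
\]
The terms of $\nabla$ other than $\dd$ therefore send $\Theta$ to
\[
\sum_{\gamma\in\Sigma}\sum_{i\notin\gamma}\iota_{\bm_i}[\gamma]\;D_\gamma D_i\prod_{l\notin\gamma\cup\{i\}}E_l .
\]
Since $D_\gamma D_i=0$ unless $\gamma\cup\{i\}$ is a cone, this equals $-\dd\Theta$.
\end{proof}

Let $[\sigma]_j$ be the copy of $[\sigma]$ in $\cA_{\{j\}}$. Define
\[
\theta=\sum_{j=1}^k\sum_{\sigma\in\Sigma}\theta_{j,\sigma}[\sigma]_j,\qquad
U=\sum_\cD\Mult(\cD)\,x^{w(\cD)}[C(\cD)],\qquad
F=\JJ_{\pt}(U+[\theta]_+),
\]
where $\cD$ now runs over all disks. Lemma \ref{lem:Theta} gives $\nabla\theta=0$. Sorting disks by their last vertex and using Lemma \ref{lem:sweep}, we get
\begin{equation}\label{eq:rec}
U=\eta\Delta Z,\qquad Z=\Res F-\Res\theta+W_0U .
\end{equation}
The three terms of $Z$ give the cases (a), (b), (c) of Definition \ref{def:mult}. In case (a), the factor $1/m!$ in \eqref{eq:Jpt} cancels the orderings of the $m$ labels and incoming disks.

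\begin{theorem}\label{thm:closed}
$\nabla F=0$.
\end{theorem}

\begin{proof}
Put $B=\nabla F$. We show that $B_J=0$ by induction on $J$. Assume that $B_{J'}=0$ for all $J'\subsetneq J$.

By Lemma \ref{lem:pt}, $F=\hbar fe^{\tau/\hbar}$, where $\tau\in\cA$ and $f\in\cA[\hbar]$ are even and $\tau_\varnothing=0$. The operator $\partial-\kappa$ is a derivation, and $\Delta$ is a sum of composites of two derivations. Hence $e^{-\tau/\hbar}B$ is polynomial in $\hbar$. Its $J$-component is $B_J$, by the induction hypothesis. So $B_J=[B_J]_+$.

Next, $B=\nabla(F-\hbar-\theta)$, and
\[
F-\hbar-\theta=U+\hbar^{-1}\Res(F-\theta)+O(\hbar^{-2}).
\]
By \eqref{eq:rec} we have $\Delta U=0$, and therefore $\kappa U=\Delta(W_0U)$. Taking polynomial parts gives
\[
B_J=\partial U_J-\Delta Z_J .
\]
In particular $B_J$ is independent of $\hbar$, so $\nabla B_J=0$ implies $\partial B_J=\kappa B_J$. Also $\partial B_J=-\partial\Delta Z_J$. Lemma \ref{lem:sweep} now gives
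\[
B_J=\partial\eta\Delta Z_J-\Delta Z_J=-\eta\partial\Delta Z_J=\eta\partial B_J=\eta\kappa B_J .
\]
The operator $\eta\kappa$ lowers the degree in $\mathcal P_J$, so it is nilpotent. Hence $B_J=0$.
\end{proof}

The part of $\alpha_J$ of bidegree $(0,0)$ is a piecewise constant function on $M_\RR^J$. Let $\alpha(A)$ be the sum over $J$ of $u_J$ times its value at $(Q-P_j)_{j\in J}$. This evaluation is multiplicative, and it sends $U+[\theta]_+$ to $a(A)$. By Lemma \ref{lem:pt},
\begin{equation}\label{eq:FA}
F(A)=\JJ_{\pt}(a(A)),\qquad \hbar\int f(A)e^{W(A)/\hbar}\Omega=\Pi(F(A)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $F^c$ be the part of $F$ of bidegree $(c,c)$. In bidegree $(1,0)$, Theorem \ref{thm:closed} says
\[
\dd F^0=-\sum_i(D_i-x_i-\hbar x_i\partial_{x_i})\iota_{\bm_i}F^1 .
\]
By \eqref{eq:parts}, $\dd\,\Pi(F^0_J)=0$ as a current on $M_\RR^J$. So $\Pi(F^0_J)$ is constant almost everywhere, and $\Pi(F(A))$ is independent of the general arrangement $A$.

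The coefficient of $u_J$ is an $R$-multilinear function $\TT_{|J|}$ of the $\bt_j$ with $j\in J$. It is symmetric, since we may permute the points. The required series is $\TT_{trop}(\bt)=\sum_m\TT_m(\bt,\dots,\bt)/m!$.
\end{proof}

Define the mirror map by
\[
\Phi(\bt)=[\TT_{trop}(\bt)]_+-\hbar .
\]
By polarization, an identity between formal series in $\bt$ may be checked at $\bt=\sum u_j\bt_j$, for all $k$ and all $\bt_j$. From now on $\bt$ denotes this sum.

\subsection{Evaluation of integrals}
Let $\sigma$ be a maximal cone and $v_0$ a point of its interior. Let $A_0$ be the degenerate arrangement with $Q=v_0$ and $P_1=\dots=P_k=0$. Call a general arrangement $A$ \emph{$\sigma$-adapted} if it is so close to $A_0$ that
\begin{itemize}
\item $Q-P_j$ lies in the interior of $\sigma$ for $1\le j\le k$;
\item each of our finitely many closed polyhedral conditions which holds for $A$ also holds for $A_0$.
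\end{itemize}
We will compute the restriction of the period to the fixed point $\sigma$ using such an arrangement.

For $\gamma\in\Sigma$, let $X_\gamma$ be the orbit closure, whose fan lies in $M_\RR/\spn\gamma$. Let $S_\gamma$ be the set of rays of the cones containing $\gamma$, and let $O_\gamma$ be the union of the relative interiors of those cones.

\begin{lemma}\label{lem:star}
Suppose that $O_\gamma+\RR_{\ge0}\bm_i\subset O_\gamma$ for all $i\in S_\gamma$. Let $\sigma\supset\gamma$ be maximal and let $A$ be $\sigma$-adapted. After setting $x_i=0$ for $i\notin S_\gamma$, the element $F(A)$ becomes the corresponding element for $X_\gamma$, formed over $R$ from the insertions $\bt_j|_{X_\gamma}$ and the image of $A$. In particular, it then involves no $x_i$ with $i\in\gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:FA} it suffices to treat $a(A)$. Take a disk for $A$ whose ends belong to $S_\gamma$. Following its edges backwards from $Q$, we see that all its vertices lie in
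\[
Q+\sum_{i\in S_\gamma}\RR_{\ge0}\bm_i\subset P_j+O_\gamma\qquad(1\le j\le k).
\]
So every $\sigma_j$ contains $\gamma$, and $\spn C(V)$ contains $(\spn\gamma)^{J(V)}$ for every $V$. All indices and codimensions can therefore be computed modulo $\spn\gamma$.

The disk has no end $\bm_i$ with $i\in\gamma$. Indeed, $\theta_{j,\sigma_j}$ does not involve $x_i$, and at a vertex of type (c) such an end would make the index zero. By the projection formula, $\theta_{j,\sigma_j}$ specializes to the corresponding series for $X_\gamma$. So the disk projects to a disk for $X_\gamma$ of the same multiplicity. The same specialization handles the second sum in $a(A)$.

Conversely, lift a realization of a disk for $X_\gamma$ by placing its endpoint at $Q$ and keeping its edge lengths. The vertices again lie in $P_j+O_\gamma$. A point of $O_\gamma$ lies in a cone $\sigma_j\supset\gamma$ exactly when its image lies in the image of $\sigma_j$. So the lift is a realization for $A$.
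\end{proof}

\begin{proposition}\label{prop:modq}
For every $X$, the $q^0$ term of $\Phi(\bt)$ is $\bt$.
\end{proposition}

\begin{proof}
The $q^0$ term of $\Pi(x^w)|_\sigma$ vanishes if $w_i>0$ for some $i\notin\sigma$, and it is $1$ for $w=0$. Lemma \ref{lem:star} applies with $\gamma=\sigma$. Here $X_\gamma$ is a point and has no disks of non-zero multiplicity. So the $q^0$ term of $\TT_{trop}(\bt)|_\sigma$ is $\JJ_{\pt}(\bt|_\sigma)=\hbar+\bt|_\sigma+O(\hbar^{-1})$.
\end{proof}

\emph{For the rest of this section, $X$ is a product of projective spaces.} The rays fall into blocks, one for each factor, and $K_\Sigma$ consists of the vectors which are constant on each block. If $v=\sum v_i\bm_i\in M_\RR$ and $i,l$ lie in the same block, then $v_i-v_l$ is well defined.

\begin{definition}
Let $C\subset M_\RR^J$ be a cone and $w\in T_\Sigma^+$. The pair $(C,w)$ is \emph{outgoing} if the following holds whenever $\delta v\in C$ and $v_i>v_l$, with $i,l$ in the same block:
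\[
w_i\le w_l,\quad\text{and if } w_i=w_l \text{ then }\delta\bm_i\in\spn C .
\]
\end{definition}

\begin{lemma}\label{lem:out}
Each of $\theta$, $U$ and $F$ is a linear combination of terms $x^w[C]$ with $(C,w)$ outgoing.
\end{lemma}

\begin{proof}
If $v\in\sigma$ and $v_i>v_l$, then $i\in\sigma$. So $(\sigma,w)$ is outgoing whenever $w_i=0$ for all $i\in\sigma$. This treats $\theta$. If $(C,w)$ and $(C',w')$ are outgoing, so is $(C\times C',w+w')$, because equality in a sum of two inequalities forces equality in both. It remains to show that $(C^+(V),w(V))$ is outgoing for every vertex $V$ of a disk. We argue by induction along the tree.

Write $w=w(V)$. Suppose that $\delta v'\in C^+(V)$, $v'_i>v'_l$ and $w_i\ge w_l$. We must show that $w_i=w_l$ and $\delta\bm_i\in\spn C^+(V)$. For some $s\ge0$, the point $v=v'+s\,p(w)$ satisfies $\delta v\in C(V)$. It also satisfies $v_i>v_l$.

If $V$ is not of type (c), then $(C(V),w)$ is a product of outgoing pairs, and we are done.

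If $V$ is of type (c), then $w=w'+e_m$ for some $m$, where $(C(V),w')$ is outgoing and $\delta p(w')\in\spn C(V)$. Hence $\delta\bm_m\in\spn C^+(V)$. As the index at $V$ is non-zero, $\delta\bm_m\notin\spn C(V)$. There are two cases.
\begin{itemize}
\item If $i\ne m$, then $w_i=w'_i\le w'_l\le w_l$. Equality holds throughout, so $\delta\bm_i\in\spn C(V)$.
\item If $i=m$, then $w'_i<w'_l$, because $\delta\bm_i\notin\spn C(V)$. So $w_i\le w_l$, and we have already seen that $\delta\bm_i\in\spn C^+(V)$.\qedhere
\end{itemize}
\end{proof}

Fix a maximal cone $\sigma$, and let $i^*$ be the unique index outside $\sigma$ in the block of $i$. The interior of $\sigma$ is given by $v_i>v_{i^*}$ for $i\in\sigma$. If $A$ is $\sigma$-adapted, Lemma \ref{lem:out} shows that every monomial $x^w$ of $\theta(A)$, $U(A)$ or $F(A)$ satisfies
\begin{equation}\label{eq:out}
w_i\le w_{i^*}\quad\text{for all }i .
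\end{equation}

\begin{proposition}\label{prop:flat}
For a product of projective spaces, $\Phi(\bt)=\bt$.
\end{proposition}

\begin{proof}
Let $A$ be $\sigma$-adapted. Define a linear map $\pi$ by
\[
\pi(x^w)=q^d\prod_{i\in\sigma}g_{d_i-w_i}(D_i|_\sigma),\qquad\text{where } d_i=w_{i^*}\text{ for all }i.
\]
We have $g_a(0)=1/(a!\,\hbar^a)$ for $a\ge0$, and $g_a(0)=0$ for $a<0$. So \eqref{eq:Pi} gives
\[
\Pi(F(A))|_\sigma=\pi\big(e^{W_\sigma/\hbar}F(A)\big).
\]
Now $F=\hbar+\theta+U+O(\hbar^{-1})$, and $\theta(A)=\bt|_\sigma\,e^{-W_\sigma/\hbar}$ by \eqref{eq:thetamax}. Therefore
\[
e^{W_\sigma/\hbar}F(A)=\hbar+\bt|_\sigma+\big(W_\sigma+U(A)\big)+O(\hbar^{-1}).
\]
All monomials in this expression satisfy \eqref{eq:out}. For such a monomial $\pi(x^w)=O(1)$, and $\pi(x^w)=O(\hbar^{-1})$ if $p(w)\ne0$. Every monomial of $W_\sigma+U(A)$ has $p(w)\neq0$, since the index at the last vertex of a disk is non-zero. Hence $\Pi(F(A))|_\sigma=\hbar+\bt|_\sigma+O(\hbar^{-1})$. The period is independent of $A$, so this holds at every fixed point.
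\end{proof}

\subsection{From disks to curves}
\begin{proposition}\label{prop:curves}
Let $X$ be a product of projective spaces, and let $Y$ be the coefficient of $u_1\cdots u_k\,q^d$ in $\TT_{trop}(\bt)$. For $\bt_0=\psi^a\phi$ with $\phi\in H$, and for general $A$,
\[
\Res\Big(\hbar^a\int_X\phi\,Y\Big)=\sum_\cC\Mult(\cC),
\]
summed over the rigid curves of degree $d$ for $A$.
\end{proposition}

\begin{proof}
Let $J=\{1,\dots,k\}$. Let $\Theta^*$ be $\Theta$ for the label $0$, with $\hbar$ replaced by $-\hbar$. Theorem \ref{thm:closed} and Lemma \ref{lem:Theta} give
\[
(\partial-\kappa)(F_J\Theta^*)=\hbar\big(\Delta F_J\cdot\Theta^*-F_J\cdot\Delta\Theta^*\big).
\]
Take terms $x^w\alpha$ of $F_J$ and $x^{w'}\alpha'$ of $\Theta^*$ with $w+w'=d$. Since $p(w')=-p(w)$, they contribute $\hbar x^d\iota_{p(w)}(\alpha\alpha')$ to the right side. A contraction has no component in $\bigwedge^nN$. So the coefficient $\Gamma$ of $x^d$ in the part of $F_J\Theta^*$ of bidegree $(n,n)$ satisfies $\dd\Gamma=0$.

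Write $\Gamma=\sum c_C[C]$, where the cones $C$ have codimension $n$. We may assume $\ind(C)\neq0$, since otherwise $[C]=0$. The quotient map by $\delta M_\RR$ is then injective on each $\spn C$, hence proper on the support of $\Gamma$. Push $\Gamma$ forward, using one orientation of $M$ both for the fibres and to trivialize $\bigwedge^nN$. In $[C]$, the current contributes the sign of $\det(\bar\xi_1,\dots,\bar\xi_n)$ and the second factor contributes the determinant itself. So, up to an overall sign, the pushforward is the function
\[
Y'=\sum_C c_C\ind(C)\,1_{\text{image of }C}.
\]
It is closed, hence constant almost everywhere. We evaluate it at the class of $(-P_0,\dots,-P_k)$. This point lies in the image of $C$ exactly when $(y-P_j)_j\in C$ for some $y$.

We have $\hbar^a\int_X\phi\,\Theta^*=\sum_{\sigma_0,\nu}\theta_{0,\sigma_0,\nu}\,\hbar^\nu[\sigma_0]_0$. Multiplying by the expansion \eqref{eq:Jpt} of $F$ and taking the residue produces the weights of Definition \ref{def:mult} at $V_0$. The terms with $m\ge2$ give case (a), the term $U$ gives (b), and the terms $\hbar$ and $[\theta]_+$ give (d). Thus $\Res(\hbar^a\int_X\phi\,Y')=\sum_\cC\Mult(\cC)$.

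It remains to prove that $Y'|_\sigma=Y|_\sigma$ for every maximal cone $\sigma$. We may take $A$ to be $\sigma$-adapted. Suppose that an outgoing term $x^w[C']$ of $F_J$ and a cone $\sigma_0$ contribute to $Y'|_\sigma$. The factor $D_{\sigma_0}|_\sigma$ forces $\sigma_0\subset\sigma$. By adaptedness there is a point $v\in v_0+\sigma_0$ with $\delta v\in C'$, and $v$ lies in the interior of $\sigma$.

If $i\in\sigma_0$, then $x_i$ does not occur in this term of $\Theta^*$, so $w_i=d_i=d_{i^*}\ge w_{i^*}$. As $(C',w)$ is outgoing, $\delta\bm_i\in\spn(C'\times\sigma_0)$. This contradicts $\ind(C'\times\sigma_0)\ne0$. So $\sigma_0=\{0\}$, the cone $C'$ has full dimension, and the index is $1$. Writing $c_w$ for the coefficient of $u_Jx^w$ in $F(A)$, we obtain
\[
Y'|_\sigma=\sum_{w\le d}c_w\prod_ig_{d_i-w_i}(D_i|_\sigma).
\]
By \eqref{eq:Pi}, $Y|_\sigma$ is the same sum without the condition $w\le d$. If $c_w\neq0$ and $w_i>d_i$, then $w_{i^*}>d_{i^*}$ by \eqref{eq:out}. The corresponding term contains the factor $D_{i^*}|_\sigma=0$. So the two sums agree.
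\end{proof}

\section{Mirror symmetry}\label{sec:mirror}

We return to an arbitrary smooth projective toric variety $X$.

\subsection{Comparison with the $J$-function}
\begin{theorem}[{Coates--Corti--Iritani--Tseng \cite[Theorem 31]{CCIT}}]\label{thm:ccit}
For a finite set $S\subset T_\Sigma^+$ and formal variables $y_w$, the series
\[
I(y)=\hbar\,\Pi\Big(\exp\sum_{w\in S}y_wx^w/\hbar\Big)
\]
is a value of $\JJ$.
\end{theorem}

To match this with the cited statement, write $w=\bar w+d(w)$, where $\bar w\in T_\Sigma^+$ is supported on a cone and $p(\bar w)=p(w)$. Then $d(w)$ lies in the Mori cone. Expanding the exponential shows that $I(y)$ is the equivariant $I$-function extended by $p:S\to M$, with the divisor parameters set to zero and the extension variables set to $q^{d(w)}y_w$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Write $\tau(A)=\sum_{w\in S}\tau_wx^w$ and $f(A)=1+\sum_{w\in S}f_w(\hbar)x^w$. The period is
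\[
\Big(I+\sum_wf_w\,\hbar\,\frac{\partial I}{\partial y_w}\Big)\Big|_{y_w=\tau_w}.
\]
By Theorems \ref{thm:ccit} and \ref{thm:ruling} it is a value of $\JJ$. Its polynomial part is $\hbar+\Phi(\bt)$, so it equals $\JJ(\Phi(\bt))$. By Proposition \ref{prop:modq}, the iteration $\mathbf s\mapsto\bt+\mathbf s-\Phi(\mathbf s)$ converges $q$-adically to $\Phi^{-1}(\bt)$. Thus $\JJ=\TT_{trop}\circ\Phi^{-1}$.
\end{proof}

For a product of projective spaces, Proposition \ref{prop:flat} now gives $\TT_{trop}=\JJ$. The left side of Proposition \ref{prop:curves} is then $\langle\bt_0,\dots,\bt_k\rangle_{0,d}$. By linearity in $\bt_0$, this proves Theorem \ref{thm:main}(4). It also proves one direction of (3).

\subsection{The other toric varieties}
Assume that $X$ is not a product of projective spaces. Fujino and Sato \cite[Proposition 5.3]{FS} proved that a smooth projective toric variety whose effective divisors are all nef is such a product. So some $D_i$ is not nef. The next proposition completes the proof of Theorem \ref{thm:main}.

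\begin{proposition}
The non-equivariant limit of $\Phi$ is not the identity.
\end{proposition}

\begin{proof}
Let $\beta$ be the primitive generator of an extremal ray on which some $D_i$ is negative. Reid's theorem, in the form \cite[Theorem 1.5]{Cas}, says that $\beta$ is a relation
\begin{equation}\label{eq:reid}
\sum_{i\in I_+}\bm_i=\sum_{i\in I_-}b_i\bm_i,\qquad b_i\ge1,
\end{equation}
where $I_-$ is a cone and $I_+$ is not. It also says that $(\gamma\cup I_+)\setminus\{i\}$ is a cone whenever $i\in I_+$ and $\gamma\supset I_-$ is a cone disjoint from $I_+$. By our choice, $I_-\ne\varnothing$.

Choose a maximal cone $\sigma\supset I_-$ and put $\gamma=\sigma\setminus I_+$. Then $\sigma$ is one of the cones $(\gamma\cup I_+)\setminus\{i\}$. Modulo $\spn\gamma$, these cones form the fan of $\PP^\ell$, where $\ell=|I_+|-1$. So $X_\gamma=\PP^\ell$ and $S_\gamma=\gamma\cup I_+$. The set $O_\gamma$ consists of all sums $\sum_{i\in S_\gamma}c_i\bm_i$ with $c_i\ge0$, and $c_i>0$ for $i\in\gamma$. Indeed, \eqref{eq:reid} lets us make one coefficient in $I_+$ zero without decreasing those in $\gamma$. Hence Lemma \ref{lem:star} applies.

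Take $k=1$ and $\bt_1=\psi^{\ell+1}D_{\sigma\setminus\gamma}$. Its restriction to $\PP^\ell$ is $\psi^{\ell+1}\pt$, where $\pt$ is the class of the fixed point $\sigma$. Let $Y$ be the coefficient of $u_1q^{2\beta}$ in $\TT_{trop}(\bt)$. Monomials involving some $x_i$ with $i\notin S_\gamma$ do not contribute to $Y|_\sigma$, because $\beta_i=0$ and $D_i|_\sigma=0$. Lemma \ref{lem:star} and the theorem for $\PP^\ell$ give
\[
Y|_\sigma=\prod_{i\in I_-}g_{-2b_i}(D_i|_\sigma)\cdot
\Big\langle\psi^{\ell+1}\pt,\frac{\pt}{\hbar-\psi}\Big\rangle^{\PP^\ell}_{0,2}.
\]
The invariant $\langle\psi^{\ell+1}\pt,\pt\rangle_{0,2}$ has degree zero, so it equals its non-equivariant limit. By Example \ref{ex:point}, this is the coefficient of $\hbar^{-\ell-2}$ in $g_1(0)^\ell g_2(0)$, namely $\frac12$. So the leading term of $Y|_\sigma$ is
\[
c\,D_{I_-}|_\sigma\,\hbar^s,\qquad c\in\CC^\times,\quad s=\sum_{i\in I_-}(2b_i-1)-1\ge0 .
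\]
By \eqref{eq:Pi}, $Y$ is divisible by $D_{I_-}$. The coefficient of $\hbar^s$ in $Y$ is therefore $D_{I_-}\phi$ with $\phi|_\sigma=c$, so the degree zero part of $\phi$ is $c$. This class has non-zero non-equivariant limit. As $s\ge0$, it is a coefficient of $\Phi(\bt)-\bt$.
\end{proof}

The mirror map can be non-trivial even for a Fano variety and a single point insertion with no $\psi$ class. In that case our multiplicities are the usual ones.

\begin{example}
Let $X=\PP(\mathcal O\oplus\mathcal O(3))$ over $\PP^3$. This is a Fano fourfold, with relations $\bm_1+\dots+\bm_4=3\bm_5$ and $\bm_6=-\bm_5$. Work non-equivariantly, with $\bt_1=\pt$ and $P_1-Q$ in the cone $\{1,2,3,6\}$. Example \ref{ex:point} gives $a(A)=u_1x_1x_2x_3x_6$. For $d=(1,1,1,1,-2,1)$, the coefficient of $u_1q^d$ in the period is
\[
\frac{D_5(D_5-\hbar)}{D_4+\hbar}=-D_5+O(\hbar^{-1}).
\]
So $\Phi(u_1\pt)$ contains the term $-u_1q^dD_5$.
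\end{example}

Finally, we show that a different choice of weights cannot remove the equivariant mirror map. A count of tropical disks with ends along the rays of $\Sigma$, recorded by their degrees, deforms $W_0$ and $\Omega$ by polynomials in the $x_i$. The first order term of its period lies in $\Pi(R[x][\hbar^{\pm1}])$, whatever the weights.

\begin{proposition}\label{prop:nogo}
If $X$ is not a product of projective spaces, there is $\bt_1\in H[\psi]$ such that the coefficient of $u_1$ in $\JJ(u_1\bt_1)$ does not belong to $\Pi(R[x][\hbar^{\pm1}])$.
\end{proposition}

\begin{proof}
Choose an invariant curve $L$ and an index $i$ with $D_i\cdot L<0$. Let $\sigma,\sigma'$ be the fixed points of $L$. Both lie on $D_i$. Put $d=2[L]$ and $\chi=D_i|_\sigma$.

Since $d_i\le-2$, the factor $g_{d_i-w_i}(\chi)$ is divisible by $\chi-\hbar$ for every $w\in T_\Sigma^+$. No denominator $D_l|_\sigma+c\hbar$ with $c\ge1$ vanishes at $\hbar=\chi$. So for any element of $\Pi(R[x][\hbar^{\pm1}])$, the coefficient of $q^d$ restricts at $\sigma$ to a rational function vanishing at $\hbar=\chi$.

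On the other side, consider
\[
G(y,\hbar)=\Big\langle\frac{D_{\sigma'}}{y-\psi},\frac{D_\sigma}{\hbar-\psi}\Big\rangle_{0,d}.
\]
By virtual localization \cite{GP}, this is a finite sum of products of a rational function of $y$ and a rational function of $\hbar$. A marking on a contracted component gives a pole at $0$. A marking on a $b$-fold cover of an invariant curve gives a pole at $-\omega/b$, where $\omega$ is the tangent weight of that curve at the image of the marking. In particular, no term has a pole at $\hbar=\chi$. If the proposition failed for all the insertions $\bt_1=\psi^aD_{\sigma'}$, then expanding in $y^{-1}$ would give $G(y,\chi)=0$.

Let $\omega$ be the weight of $L$ at $\sigma'$. The tangent weights at $\sigma'$ are linearly independent, so a pole at $y=-\omega/2$ requires the first marking to lie on a double cover of $L$. That cover uses up the degree $d$. Hence only one fixed map contributes to this pole: the double cover marked at its two ramification points. The weights of its obstruction space lie in the sets $D_l|_\sigma+\mathbb Q\,\omega$ with $l\in\sigma\cap\sigma'$, and so are non-zero. Its contribution is therefore
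\[
\frac{c}{(y+\omega/2)(\hbar-\omega/2)},\qquad 0\neq c\in\operatorname{Frac}R .
\]
Thus $G(y,\chi)$ has a pole, a contradiction.
\end{proof}

\end{document}
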